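\documentclass[aps,pra,twocolumn,nofootinbib,a4paper,amsfonts,amssymb,amsmath,floatfix]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amsthm,bm,tikz}
\newcommand{\tret}{t_{\mathrm{ret}}}
\newcommand{\ux}{\underline{x}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{General relativity wins the M\"obius game and attains every causal correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Tselentis and Baumeler derived multiparty games whose winning chance is limited in every fixed spacetime, and left open whether general relativity exceeds the limits.
We prove that it does, and we determine by how much.
Each event is the crossing of two freely propagating light rays, launched independently of the inputs.
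We show that a single {\em photon rocket\/} can put any number of such events into any causal order, and that each party can select the party who acts next.
The spacetimes are smooth and globally hyperbolic.
They solve Einstein's equations exactly, with a fluid-and-radiation source that obeys the dominant energy condition, and each input affects the metric only in its causal future.
As a consequence, the correlations attainable with such events in classical general relativity are {\em precisely the causal correlations.}
The M\"obius game, whose static bound is at most~$11/12$, is won with certainty, and the best possible advantage over a fixed spacetime for~$n$ parties is the factor~$(n-1)!$.
Both are reached already in spherical symmetry, and hence without gravitational waves.
\end{abstract}

\maketitle

\section{Introduction}
Bell's theorem~\cite{bell} has two parts: an inequality that one class of theories must obey, and a calculation showing that another theory violates it.
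Tselentis and Baumeler~\cite{tb} established the first part for relativity.
If the events of~$n$ parties form a partial order that is independent of their inputs, as fixed points of a fixed spacetime do, then the parties cannot always win certain communication games.
For the second part, these authors gave abstract processes that win the games, and argued informally that a displacement of matter might implement them.
They named a general-relativistic description of winning strategies as their central open question.
In this work, we construct such strategies.
More generally, we determine the full set of correlations that classical gravity can produce among events defined by crossing light rays.

\subsection{Dynamical causal order and gravity}
A party who moves matter changes the light cones in her future, and so she may change the order in which later parties act.
This idea~\cite{hardy} motivates the {\em causal correlations\/} of Oreshkov and Giarmatzi~\cite{og} and of Abbott {\it et al.}~\cite{agcb}.
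The gap between these and the correlations with a static order has been studied further in Refs.~\cite{bbt,mab,btw}.
These studies concern correlations and processes, and they do not construct spacetimes.
Realizations of processes on a fixed background are analyzed in Refs.~\cite{pv,sv}.

The closest gravitational result is by Zych, Costa, Pikovski, and Brukner~\cite{zych}.
They define two events by clock readings, and show that the static post-Newtonian field of a mass orders the events in either way, depending on where the mass is placed.
M\'oller, Sahdo, and Yokomizo~\cite{msy} obtain a two-party switch from spherical shells, again with clocks.
Causal order between worldline coincidences is discussed in Ref.~\cite{hkcb}.
So, the idea that a mass can reverse the order of two events is known.

The question of Ref.~\cite{tb} asks for more.
The events must be defined by light.
The geometries for different inputs must evolve from a common past, in accordance with Einstein's equations, and they may differ only after an input is revealed.
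To reach all causal correlations, moreover, the control must be {\em adaptive:}
An event that was itself moved by gravity must be able to reorder all remaining ones.
To our knowledge, no earlier construction meets these requirements.

\subsection{The rocket switch}
We use Kinnersley's photon rocket~\cite{kinnersley}, a body that maneuvers by emitting radiation, and we give it a regular interior.
Every party is assigned two light rays, which are mirror images of each other.
Initially, all rays are aimed at one point~$O$, toward which the rocket travels in ever smaller steps (see Figure~\ref{fig:switch}).
While it rests between two steps, the rocket can modulate its luminosity.
This changes the Shapiro delay~\cite{shapiro} and the deflection of every ray.
The key observation is that these changes are linearly independent across the rays.
Hence, the rocket can pull one crossing into the past of~$O$, and keep all others exactly at~$O$.
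The party at the advanced crossing then has time to tell the rocket whom to advance next.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.85]
\draw[->,gray] (0,-6) -- (0,.6) node[above,black] {$t$};
\draw[thick,rounded corners] (-1.6,-6) -- (-1.6,-5.2) -- (-.8,-3.7) -- (-.8,-2.1) -- (-.25,-1.1) -- (-.25,.4);
\draw[line width=3pt,red] (-1.6,-5.9) -- (-1.6,-5.4);
\draw[line width=3pt,red] (-.8,-2.6) -- (-.8,-2.25);
\draw[line width=3pt,red] (-.25,-.95) -- (-.25,-.75);
\draw[dotted,thick,->] (0,-3.6) -- (-.78,-2.62);
\draw[dotted,thick,->] (0,-1.3) -- (-.23,-.97);
\foreach \h/\s/\j in {-3.6/1/0,-1.3/2.2/1,-.35/3.4/2} {
  \draw[dashed] (\s,-6) -- (0,\h);
  \fill (0,\h) circle (2pt) node[right=3pt] {$E_{\pi(\j)}$};
}
\draw[fill=white] (0,.1) circle (2pt) node[right=3pt] {$O$};
\node[left] at (-1.3,-4.5) {rocket};
\end{tikzpicture}
\caption{The rocket switch, projected onto the~$(t,y_1)$ plane and not to scale. Each dashed line is a pair of rays. On the thick segments the luminosity is modulated. The dotted arrows are messages.}
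\label{fig:switch}
\end{figure}

\subsection{Outline}
We first define ray experiments and bound their correlations.
Next, we describe the rocket spacetimes and show how they steer light (Lemma~\ref{lemma:steering}).
From this we build the switch (Theorem~\ref{thm:switch}) and obtain our main result (Theorem~\ref{thm:main}).
We then specialize to spherical symmetry and compute optimal winning chances (Theorems~\ref{thm:star} and~\ref{thm:games}).
We close with a discussion of the assumptions and with open questions.

\section{Notation, correlations, and events}
The parties are~$[n]=\{0,\dots,n-1\}$.
Party~$k$ has an input~$x_k$ and an output~$a_k$ from finite sets, and~$\ux$ is the tuple of inputs.
Newton's constant and the speed of light are one, and~$\eta$ is the Minkowski metric with signature~$(-,+,+,+)$.
Points of~$\mathbb R^4$ are~$q=(t,\bm y)$ with~$\bm y=(y_1,y_2,y_3)$, and~$O$ is the origin.
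The causal future of~$q$ is~$J^+(q)$.
We write~$q\ll q'$ if a future-directed timelike curve leads from~$q$ to~$q'$.

A {\em causal strategy\/} is a decision tree.
Given the inputs of the parties who have acted so far, it names the next party, whose output is a function of these inputs and her own.
In particular, the first party is fixed.
We write~$\pi_{\ux}$ for the permutation that lists the parties in the resulting order.
The strategy is {\em static\/} if~$\pi_{\ux}$ is independent of~$\ux$.
The {\em causal correlations\/} are the mixtures of causal strategies~\cite{og,agcb}.
The {\em partial-order correlations\/} of Ref.~\cite{tb} are the mixtures of static ones, because every partial order extends to a total order.

Following Ref.~\cite{tb}, we take an event to be a crossing of null geodesics.
\begin{definition}[Ray experiment]
\label{def:experiment}
A deterministic {\em ray experiment\/} assigns to each~$\ux$ a tuple of outputs and a time-oriented spacetime without closed causal curves, such that the following holds.

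{\em Events.}
All spacetimes share an initial region.
There, two null geodesics per party are launched, with initial data independent of~$\ux$.
The two rays of party~$k$ meet, and their first common point is~$E_k$.
The points~$E_k$ are distinct.
Party~$k$ receives~$x_k$ and produces~$a_k$ at~$E_k$.

{\em Locality.}
Let two input tuples differ only at party~$j$, and remove~$J^+(E_j)\setminus\{E_j\}$ from both spacetimes.
Then the remainders can be identified, preserving the metric, the causal relations, the labeled events they contain, and the outputs at these events other than~$a_j$.

The experiment is {\em rigid\/} if the spacetime is independent of~$\ux$.
A general (rigid) ray experiment is a mixture of deterministic (rigid) ones, with weights independent of~$\ux$.
\end{definition}

Every ray experiment in special relativity is rigid.
The first part of the next lemma is the observation behind the tests of Ref.~\cite{tb}.
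The second part is a deterministic version of an argument of Ref.~\cite{og}.
\begin{lemma}[Limits]
\label{lemma:limits}
Rigid ray experiments yield partial-order correlations.
All ray experiments yield causal correlations.
\end{lemma}
\begin{proof}
It suffices to treat deterministic experiments.
Let~$\mathcal P_k(\ux)$ be the set of~$j\neq k$ with~$E_k\in J^+(E_j)$.
If~$j\notin\mathcal P_k(\ux)$, then~$E_k$ and its causal past survive the removal in Definition~\ref{def:experiment}.
So, a change of~$x_j$ preserves~$\mathcal P_k$, and for~$j\neq k$ it also preserves~$a_k$.

In a rigid experiment, the rays and hence the events are independent of~$\ux$.
They form one partial order, and~$a_k$ depends only on~$x_k$ and on the inputs of~$\mathcal P_k$.

In general, we build a decision tree.
Suppose the parties in~$\mathcal S$ have acted, and fix their inputs.
Complete these to some~$\ux$, and pick a party~$k$ whose event is minimal among those outside~$\mathcal S$.
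Then~$\mathcal P_k(\ux)\subseteq\mathcal S$.
If we change the inputs outside~$\mathcal S$ one at a time, then~$\mathcal P_k$ never changes, and~$a_k$ changes only when~$x_k$ does.
Therefore,~$k$ can be named as the next party.
\end{proof}

\section{Photon rockets}
Fix a smooth {\em profile\/}~$f:[0,\infty)\to[0,1]$ with~$f(s)=f_0s^3$ near zero,~$f(s)=1-C/s$ for~$s\geq1$, and
\begin{equation}
|sf''(s)|\leq 2f'(s)\,,
\label{eq:profile}
\end{equation}
where~$f_0,C>0$.
To obtain one, let~$sf''/f'$ decrease smoothly from~$2$ near zero to~$-2$ for~$s\geq1$, integrate with~$f(0)=0$, and normalize.
Note that~$3f-sf'\geq0$, because this function vanishes at zero and has the derivative~$2f'-sf''$.

\begin{definition}[Flight plan and rocket metric]
A {\em flight plan\/} is a pair of smooth functions~$X(t)$ and~$M(t)>0$ with~$|dX/dt|\leq1/2$ and
\begin{equation}
-\frac{d\ln M}{dt}\geq3\left|\frac{dw}{dt}\right|,
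\qquad \tanh w:=\frac{dX}{dt}\,.
\label{eq:fuel}
\end{equation}
Let~$z=(t,X(t),0,0)$ be the corresponding worldline in Minkowski space, with proper time~$u$, velocity~$V$, and acceleration~$A$.
The past Minkowski light cone of a point~$q$ meets the worldline once, at the {\em retarded time\/}~$\tret(q)$.
Evaluating~$z,u,V,A,M$ there, we set
\begin{equation}
r:=-V\cdot(q-z)\,,\qquad \ell:=(q-z)/r\,.
\end{equation}
The {\em rocket metric\/} is
\begin{equation}
g:=\eta+\frac{2m}{r}\,du^2\,,\qquad m(u,r):=Mf\big(r/M^{1/3}\big)\,.
\label{eq:metric}
\end{equation}
\end{definition}
A plan given only for~$t<0$ defines the metric on the half-space~$t<0$.

For~$m=M$, this is Kinnersley's solution~\cite{kinnersley}, and at rest it is Vaidya's~\cite{vaidya}.
Radial mass functions~\cite{ww}, de Sitter cores~\cite{dymnikova}, and accelerated metrics of this kind~\cite{gs,podolsky} are well known; see also Ref.~\cite{le} for a rocket with a shell as its source.
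We derive the properties we need.
Let~$\kappa:=A\cdot\ell$, and let~$\Pi$ be the projector onto the spacelike plane orthogonal to~$V$ and~$\ell$.
On functions of~$(u,r)$, a dot denotes~$\partial_u$ and a prime denotes~$\partial_r$.

\begin{lemma}[Matter]
\label{lemma:matter}
The rocket metric is smooth, in a suitable chart around the worldline.
It solves Einstein's equations with
\begin{align}
8\pi T^\mu{}_\nu={}&-\frac{2m'}{r^2}(\delta^\mu_\nu-\Pi^\mu{}_\nu)-\frac{m''}{r}\Pi^\mu{}_\nu\nonumber\\
&-\frac{2}{r^2}\Big(\frac{\dot M}{3M}+\kappa\Big)(3m-rm')\,\ell^\mu\ell_\nu\,,
\label{eq:T}
\end{align}
and this tensor obeys the dominant energy condition.
\end{lemma}
\begin{proof}
Off the worldline, differentiation of~$(q-z)^2=0$ and of the definitions gives
\begin{align}
\partial_\mu u&=-\ell_\mu\,,\qquad
\partial_\mu r=-V_\mu+(1+r\kappa)\ell_\mu\,,\\
\partial_\mu\ell_\nu&=\Pi_{\mu\nu}/r-\kappa\ell_\mu\ell_\nu\,.
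\end{align}
Thus~$g=\eta+h$, where~$h_{\mu\nu}=F\ell_\mu\ell_\nu$,~$F:=2m/r$, and~$\ell$ is null and geodesic.
For such Kerr--Schild metrics, the mixed Ricci tensor is exactly linear in~$h$~\cite{gg}:
\begin{equation}
2R^\mu{}_\nu=\partial_\alpha\partial^\mu h^\alpha{}_\nu+\partial_\alpha\partial_\nu h^{\alpha\mu}-\Box h^\mu{}_\nu\,,
\end{equation}
where the indices on the right are raised with~$\eta$.
We have~$\partial^\alpha h_{\alpha\nu}=W\ell_\nu$ with~$W:=2(rm)'/r^2$.
Write~$\ell\ell$ for~$\ell_\mu\ell_\nu$, and put
\begin{equation}
S:=\ell_\mu\partial_\nu r+\ell_\nu\partial_\mu r=\eta-\Pi+(1+2r\kappa)\ell\ell\,.
\end{equation}
The above identities yield
\begin{align}
2\partial_{(\mu}(W\ell_{\nu)})&=\frac{2W}{r}\Pi+W'S-2(\dot W+\kappa W)\ell\ell\,,\\
\Box h&=\frac{2F}{r^2}(\Pi-S)+(\Box F-4\kappa F')\ell\ell\,,\\
\Box F&=(1+2r\kappa)\frac{2m''}{r}-\frac{4\dot m'}{r}\,.
\end{align}
Collecting the terms, we get
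\begin{align}
R^\mu{}_\nu={}&\frac{2m'}{r^2}\Pi^\mu{}_\nu+\frac{m''}{r}(\delta^\mu_\nu-\Pi^\mu{}_\nu)\nonumber\\
&-\frac{2}{r^2}\big(\dot m+\kappa(3m-rm')\big)\ell^\mu\ell_\nu\,.
\end{align}
Trace reversal and~$\dot m=(3m-rm')\dot M/(3M)$ give Eq.~\eqref{eq:T}.

Since~$|\kappa|\leq|\dot w|$, the coefficient of~$\ell^\mu\ell_\nu$ in Eq.~\eqref{eq:T} is non-negative by Eq.~\eqref{eq:fuel}.
This term is outgoing radiation of non-negative density.
For the other terms, split a future-directed causal vector as~$Z=Z_\parallel+Z_\perp$ with~$Z_\perp=\Pi Z$.
The splitting is orthogonal for~$g$, so both~$Z_\parallel\pm Z_\perp$ are future-directed and causal.
The first line of Eq.~\eqref{eq:T} contributes~$(2m'/r^2)Z_\parallel+(m''/r)Z_\perp$ to~$-8\pi TZ$.
By Eq.~\eqref{eq:profile}, this is a non-negative combination of these two vectors.
The dominant energy condition follows.

Near the worldline,~$g=\eta+H^2r^2du^2$ with~$H^2:=2f_0$.
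Take an orthonormal frame with~$\dot V=A^ie_i$ and~$\dot e_i=A_iV$.
Then~$q=z+r(V+\nu^ie_i)$ for a unit vector~$\bm\nu$.
Now consider de Sitter space as the quadric~$\tilde z^2=H^{-2}$ in~$\mathbb R^{1,4}$, and in it the framed worldline with the same~$A^i(u)$.
Its frame equations differ only by the additional term~$H^2\tilde z$ in~$d\tilde V/du$.
Hence, the differential of~$\tilde q:=\tilde z+r(\tilde V+\nu^i\tilde e_i)$ differs from that of~$q$ by the orthogonal term~$rH^2\tilde z\,du$, and~$d\tilde q^2=g$.
So, the map~$q\mapsto\tilde q$ between the two systems of retarded coordinates identifies the core with an open part of de Sitter space.
This map is smooth off the worldline, locally bi-Lipschitz across it, and independent of~$M$.
We use it as the chart.
\end{proof}

The first line of Eq.~\eqref{eq:T} is an anisotropic fluid.
Outside the {\em body\/}~$r\leq M^{1/3}$, it has the stress of a Coulomb field.
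Alternatively, one may take~$f'$ to be~$s^2$ times a non-increasing cutoff function, so that~$C=0$.
Then the exterior is exactly Kinnersley's solution.
Since~$f'\geq0$ and~$sf''\leq2f'$ remain true, the weak energy condition still holds.
Apart from this change of energy condition, all results below hold for that profile too.

\begin{lemma}[Causal structure]
\label{lemma:causal}
For a flight plan on~$\mathbb R$, the following holds.
\begin{enumerate}
\item[(a)] Causal curves of~$g$ are causal for~$\eta$. The surfaces of constant~$t$ are Cauchy surfaces.
\item[(b)] The causal future of the rocket's center at time~$t_*$ is~$\{\tret\geq t_*\}$. Outside this set,~$g$ depends only on the plan before~$t_*$.
\item[(c)] There is~$M_{\max}>0$, depending only on~$f$, such that for~$M\leq M_{\max}$ all curves with~$|d\bm y/dt|\leq1/2$ are timelike.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from~$F\geq0$.
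For (b), note that~$\{\tret\geq t_*\}$ is the Minkowski future of that point, so it contains the future for~$g$.
Conversely, each of its points is reached by following the worldline and then an integral curve of~$\ell$.
Both are causal for~$g$.
The second claim is immediate from Eq.~\eqref{eq:metric}.
For (c), the relations~$\ell\cdot V=-1$ and~$|dX/dt|\leq1/2$ give~$\ell^0\leq2$.
So, for~$Z=(1,\bm v)$ with~$|\bm v|\leq1/2$, we have~$g(Z,Z)\leq-3/4+9F$.
Finally,~$F\leq2M^{2/3}\sup_sf(s)/s$.
\end{proof}

\section{Steering of light}
Rocket metrics are invariant under the reflections of~$y_2$ and of~$y_3$.
We consider null geodesics in the hyperplane~$y_3=0$, parametrized by~$t$.
Let~$\bm\xi=(\xi_1,\xi_2)$ be the spatial part of the momentum covector.
If~$\xi_2<0$, we call~$c:=\xi_1/|\bm\xi|$ the {\em direction\/} of the ray.

A ray is {\em incoming\/} if~$y_1$ and~$y_2$ strictly decrease along it, and it ends at a point~$(-\delta,\bm0)$ with~$\delta\geq0$.
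For~$\delta=0$, the end point and the final direction are understood as limits.
An incoming ray has~$y_2>0$ before it ends.
Thus, {\em its first crossing with its mirror image under~$y_2\mapsto-y_2$ is its end point.}

\subsection{Independent delays}
Suppose the rocket rests at~$X=-1$ during the interval
\begin{equation}
I:=[-16,-12]\,.
\end{equation}
For a smooth function~$\varphi$ supported inside~$I$, let~$h_\varphi:=2\varphi(\tret)\,du^2/r$.
For~$c\in(-1,0)$, let~$\bm\nu:=(c,-\sqrt{1-c^2},0)$ and~$K:=(1,\bm\nu)$.
The first-order {\em delay\/} of the straight ray~$t\mapsto tK$ is
\begin{equation}
\Delta_\varphi(c):=\frac12\int_{-20}^0h_\varphi(K,K)\big|_{tK}\,dt\,.
\end{equation}

\begin{lemma}[Independence]
\label{lemma:independence}
For finitely many distinct~$c_k\in(-1,0)$, the linear map~$\varphi\mapsto(\Delta_\varphi(c_k),\partial_c\Delta_\varphi(c_k))_k$ is surjective.
\end{lemma}
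\begin{proof}
The point of the ray with retarded time~$-\tau\in I$ satisfies~$r=t+\tau$ and~$r^2=t^2+2ct+1$.
Therefore,
\begin{equation}
t=-\frac{\tau^2-1}{2(\tau-c)}\in(-8,-5)\,,\qquad r=\frac{\tau^2-2c\tau+1}{2(\tau-c)}\,,
\end{equation}
and~$du(K)=-d\tau/dt=(\tau-c)/r$.
A change of variable gives
\begin{align}
\Delta_\varphi(c)&=\int_{12}^{16}\varphi(-\tau)\,G(\tau,c)\,d\tau\,,\\
G(\tau,c)&:=\frac{4(\tau-c)^3}{(\tau^2-2c\tau+1)^2}\,.
\end{align}
If the map were not surjective, then a non-trivial linear combination of the functions~$G(\cdot,c_k)$ and~$\partial_cG(\cdot,c_k)$ would vanish on~$(12,16)$, and hence as a rational function.
The only poles of these two functions are at~$\tau=c_k\pm i\sqrt{1-c_k^2}$, and these points differ for different~$k$.
There,~$\partial_cG$ has a pole of order exactly three, and~$G$ one of order exactly two.
So, first the coefficient of~$\partial_cG(\cdot,c_k)$ vanishes, and then that of~$G(\cdot,c_k)$.
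\end{proof}

\subsection{Exact steering}
We now pass from first order to the exact metric.
In order to repeat the steering arbitrarily close to~$O$, we use a self-similar plan.
Fix a smooth non-decreasing function~$X_{\mathrm s}$ on~$t<0$, with slope at most~$1/2$, such that
\begin{equation}
X_{\mathrm s}(t/4)=X_{\mathrm s}(t)/4\,,\qquad X_{\mathrm s}=-1\text{ on }[-20,-12]\,.
\end{equation}
It exists, since it only has to rise from~$-1$ to~$-1/4$ between~$t=-12$ and~$t=-5$.
By self-similarity, we have~$-|t|/2\leq X_{\mathrm s}\leq-b|t|$ for some~$b>0$, and~$|t\,dw/dt|$ is bounded.
Thus,~$M_{\mathrm s}:=|t|^N$ satisfies Eq.~\eqref{eq:fuel} for a sufficiently large integer~$N\geq6$, which we fix.
We call~$(X_{\mathrm s},M_{\mathrm s})$ the {\em staircase.}
For it, the inequality~$|\tret|-|t|\leq|\bm y|+|\tret|/2$ gives
\begin{equation}
|t|\leq|\tret|\leq2(|t|+|\bm y|)\,.
\label{eq:ret}
\end{equation}

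\begin{definition}[Template]
A {\em template\/} is a flight plan on~$t<0$ such that~$X<0$ everywhere,~$X=-1$ and~$dM/dt<0$ on~$I$, and near~$t=0$ the plan is either constant or equal to the staircase.
For~$L>0$, its {\em $L$-scaled version\/} is the flight plan~$(LX(t/L),L^NM(t/L))$.
\end{definition}
The staircase is a template, and it equals its~$L$-scaled version whenever~$L$ is a power of~$1/4$.

\begin{lemma}[Steering]
\label{lemma:steering}
Fix a template and distinct directions~$c_k\in(-1,0)$, for~$k$ in a finite set~$\mathcal S$.
For every sufficiently small~$L$, the~$L$-scaled plan has the following properties.
\begin{enumerate}
\item[(a)] There is a unique incoming ray~$\gamma_k$ that starts at~$t=-20L$ and ends at~$O$ with direction~$c_k$.
\item[(b)] For all sufficiently small numbers~$\delta_k\geq0$, there is a flight plan that differs from it only in the mass during~$LI$, and in which the geodesic with the initial data of~$\gamma_k$ is an incoming ray that ends at~$(-\delta_k,\bm0)$, for every~$k\in\mathcal S$. The final directions are again distinct and in~$(-1,0)$.
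\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:independence}, there are~$2|\mathcal S|$ functions~$\varphi_i$ whose images under the map of that lemma form a basis.
We replace the mass of the template by~$M_\alpha:=M+\sum_i\alpha_i\varphi_i$.
For small~$\alpha$, this is a flight plan, because on~$I$ the rocket rests and~$dM/dt<0$.
We measure all lengths in units of~$L$.
Outside the body, the metric of the scaled plan is then~$\eta+\varepsilon h$, where
\begin{equation}
h=\Big(\frac{2M_\alpha}{r}-\frac{2C\zeta M_\alpha^{4/3}}{r^2}\Big)du^2\,,
\label{eq:h}
\end{equation}
$\varepsilon:=L^{N-1}$,~$\zeta:=L^{N/3-1}$, and~$r,u$ are those of the template.
The body is the set~$r\leq\zeta M_\alpha^{1/3}$.

{\em Extension across~$O$.}
Since their speed is at most one, incoming rays lie in
\begin{equation}
\mathcal K:=\{-20\leq t<0,\ y_1\geq0,\ |\bm y|\leq|t|\}\,.
\end{equation}
The worldline avoids~$\mathcal K$.
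We multiply~$h$ by a cutoff~$\chi\geq0$ of bounded support that respects both reflections, equals one near~$\mathcal K$, and vanishes near the worldline.
If the template is constant near~$t=0$, then the worldline also avoids the closure of~$\mathcal K$, and we take~$\chi$ smooth.

Otherwise, we take~$\chi$ smooth except at~$O$, and zero for~$t\geq0$.
Near~$O$, we let it be a function of~$\bm y/|t|$, supported in the cone given by~$|\bm y|\leq2|t|$ and~$y_1\geq-b|t|/2$.
On this cone and near~$O$, Eq.~\eqref{eq:ret} shows that only the staircase matters.
There,~$r$ and~$\tret$ are smooth, nonzero, and homogeneous of degree one under the dilation by~$1/4$.
The components of the two terms in Eq.~\eqref{eq:h} are therefore homogeneous of degrees~$N-1$ and~$4N/3-2$.
Both degrees are at least five, so the derivatives of~$\chi h$ up to order four tend to zero at~$O$.

In both cases,~$\hat g:=\eta+\varepsilon\chi h$ is of class~$C^4$, jointly in the point and in~$(\varepsilon,\zeta,\alpha)$, which we may regard as independent parameters near zero.
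Also,~$M_\alpha^{1/3}/r$ is bounded where~$\chi\neq0$.
For small~$L$, this region is thus outside the body.
Then~$\hat g$ is the true metric near~$\mathcal K$, and its causal vectors are causal for~$\eta$.

{\em Backward shooting.}
For each~$k$, follow the null geodesic of~$\hat g$ backward from~$(-\delta_k,\bm0)$, with final direction~$\tilde c_k$, until~$t=-20$.
Let~$L$,~$\alpha$,~$\delta_k\geq0$, and~$\tilde c_k-c_k$ be small.
Then the velocity stays close to~$(c_k,-\sqrt{1-c_k^2},0)$.
The geodesic is therefore incoming, lies in~$\mathcal K$, and is a ray of the true metric.
Together with the uniqueness of geodesics of~$\hat g$, this proves (a).

The initial data of such a ray are determined by its direction~$c$ and by the planar vector
\begin{equation}
\bm Y:=\bm y-t\,\bm\xi/|\bm\xi|\,,
\end{equation}
both taken at~$t=-20$.
Let~$\Psi(\delta,\alpha,\tilde c)\in\mathbb R^{3|\mathcal S|}$ list first the vectors~$\bm Y$, and then the directions, of all rays.
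The map~$\Psi$ is of class~$C^2$ in its arguments and in~$(\varepsilon,\zeta)$.
For~$\varepsilon=0$, we have~$\Psi(0,\alpha,\tilde c)=(\bm0,\tilde c)$.

{\em Linear response.}
The rays obey Hamilton's equations with time~$t$, where the Hamiltonian~$\omega(t,\bm y,\bm\xi)>0$ is defined by the condition that~$(-\omega,\bm\xi)$ is a null covector.
Near~$\mathcal K$,
\begin{equation}
\omega=|\bm\xi|+\varepsilon\omega_1+O(\varepsilon^2)\,,\qquad\omega_1=-\tfrac12|\bm\xi|\,h(K,K)\,,
\end{equation}
with~$K=(1,\bm\nu)$ and~$\bm\nu=\bm\xi/|\bm\xi|$.
Let~$\delta=0$, so that the unperturbed ray is~$\bm y=t\bm\nu$.
To first order in~$\varepsilon$,
\begin{align}
\frac{d\bm Y}{dt}&=\varepsilon\Big(\partial_{\bm\xi}\omega_1+\frac{t}{|\bm\xi|}(\partial_{\bm y}\omega_1)_\perp\Big)\nonumber\\
&=\varepsilon\,\nabla_{\bm\xi}\big[\omega_1(t,t\bm\xi/|\bm\xi|,\bm\xi)\big]\,,
\end{align}
where~$\perp$ denotes the part orthogonal to~$\bm\nu$.
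We integrate backward from~$\bm Y=\bm0$ at~$t=0$.
At~$\zeta=0$ we have~$\partial h/\partial\alpha_i=h_{\varphi_i}$.
Hence, at~$\varepsilon=\zeta=0$ and~$t=-20$,
\begin{align}
\frac{\partial^2\bm Y}{\partial\varepsilon\,\partial\alpha_i}
&=\nabla_{\bm\xi}\big[|\bm\xi|\,\Delta_{\varphi_i}(\xi_1/|\bm\xi|)\big]\nonumber\\
&=\Delta_{\varphi_i}(c)\,\bm\nu+\partial_c\Delta_{\varphi_i}(c)\,(\bm e_1-c\bm\nu)\,,
\label{eq:response}
\end{align}
where~$\bm e_1$ is the unit vector along~$y_1$.
The vectors~$\bm\nu$ and~$\bm e_1-c\bm\nu$ are orthogonal and nonzero.
By the choice of the~$\varphi_i$, the square matrix~$\bm B$ that collects Eq.~\eqref{eq:response} for all~$c=c_k$ and all~$i$ is invertible.

{\em Conclusion.}
Consider the Jacobian of~$\Psi$ with respect to~$(\alpha,\tilde c)$ at~$\delta=0$,~$\alpha=0$, and~$\tilde c=(c_k)_k$.
Divide its~$\alpha$-columns by~$\varepsilon$.
As~$L\to0$, the result converges to
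\begin{equation}
\begin{pmatrix}\bm B&\bm0\\ *&\mathrm{Id}\end{pmatrix}.
\end{equation}
So, the Jacobian is invertible for every sufficiently small~$L>0$.
Fix such an~$L$.
By the implicit function theorem, the equation
\begin{equation}
\Psi(\delta,\alpha,\tilde c)=\Psi(0,0,(c_k)_k)
\end{equation}
has a solution for all small~$\delta$, with~$\alpha\to0$ and~$\tilde c_k\to c_k$ as~$\delta\to0$.
The metric near~$t=-20$ is independent of~$\alpha$.
Thus, the new rays have the same initial data as the old ones, which proves (b).
\end{proof}

\section{Gravitational strategies}
\subsection{The adaptive switch}
We iterate Lemma~\ref{lemma:steering}, and obtain a single setup that produces every order.
\begin{theorem}[Rocket switch]
\label{thm:switch}
For every~$n$, there are initial data for~$n$ pairs of light rays at some time~$t_0$, and a rocket metric~$g_\pi$ on~$\mathbb R^4$ for each permutation~$\pi$ of~$[n]$, with the following properties.
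\begin{enumerate}
\item[(a)] Each~$g_\pi$ is smooth, globally hyperbolic, and obeys the dominant energy condition.
\item[(b)] Up to some time after~$t_0$, all~$g_\pi$ equal the same static and asymptotically flat metric.
\item[(c)] In~$g_\pi$, the first crossings of the pairs exist, and~$E_{\pi(0)}\ll E_{\pi(1)}\ll\dots\ll E_{\pi(n-1)}$.
\item[(d)] Let~$\pi(i)=\pi'(i)$ for all~$i\leq j$. Then the events of these parties and the set~$J^+(E_{\pi(j)})$ are the same for~$g_\pi$ and~$g_{\pi'}$, and the two metrics agree outside this set. The two flight plans agree until a message from~$E_{\pi(j)}$ has reached the rocket.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a template that equals the staircase for~$t\geq-16$, has~$X=-1$ for~$t\leq-16$, and has constant mass for~$t\leq-17$.
Choose~$n$ distinct directions in~$(-1,0)$.
Scale the template by a number~$L_0$ so small that Lemma~\ref{lemma:steering}(a) applies and the initial mass is at most~$M_{\max}$.
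The rays~$\gamma_k$ and their mirror images define the initial data at~$t_0:=-20L_0$.
These data are never changed.

By induction on~$j$, we assign a plan on~$t<0$ to every sequence~$(k_0,\dots,k_{j-1})$ of distinct parties, such that
\begin{itemize}
\item the plan equals the staircase near~$t=0$, and all~$n$ rays are incoming;
\item the ray of~$k_i$ ends at~$(-d_i,\bm0)$, where~$d_i$ depends only on~$(k_0,\dots,k_i)$, and~$d_0>\dots>d_{j-1}>0$;
\item all other rays end at~$O$, with distinct directions in~$(-1,0)$.
\end{itemize}
The above plan serves for the empty sequence, and we set~$d_{-1}:=L_0$.

For the induction step, let~$\mathcal S$ be the set of remaining parties.
Choose a power~$L$ of~$1/4$ so small that~$40L<d_{j-1}$, that the present plan equals the staircase for~$t>-81L$, and that Lemma~\ref{lemma:steering} applies to the staircase with the present final directions of the rays in~$\mathcal S$.
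By Eq.~\eqref{eq:ret}, the present metric near~$L\mathcal K$ is that of the staircase.
From time~$-20L$ on, the rays in~$\mathcal S$ are therefore those of Lemma~\ref{lemma:steering}(a).
To append~$k_j\in\mathcal S$, apply part (b) with a small~$\delta_{k_j}=:d_j\in(0,L)$, and with~$\delta_k=0$ for all other~$k\in\mathcal S$.
Make the resulting change of mass in the present plan.
The plan and the metric change only after~$-16L>-d_{j-1}/2$.
So, the earlier events, and all rays before~$-20L$, are unaffected.
This completes the step.

For a full permutation~$\pi$, pick a further resting interval~$LI$ of the staircase part of its plan, later than~$-d_{n-1}/2$.
From there on, keep the rocket at rest, and let its mass level off at a positive value.
This gives a flight plan on~$\mathbb R$, with the same events.
Let~$g_\pi$ be its metric.

Property (a) follows from Lemmas~\ref{lemma:matter} and~\ref{lemma:causal}, and (b) holds up to the time~$-17L_0$.
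The mass never increases, so the line~$\bm y=\bm0$ is timelike by Lemma~\ref{lemma:causal}(c).
This gives (c).

For (d), note that the two plans agree up to~$t_*:=-d_j/2$.
Since~$|X(t_*)|\leq d_j/4$, the straight segment from~$E_{\pi(j)}=(-d_j,\bm0)$ to the rocket at time~$t_*$ has speed at most~$1/2$.
It is thus timelike, and it can carry the message.
By Lemma~\ref{lemma:causal}(b), the metrics differ only in~$\mathcal U:=\{\tret\geq t_*\}$, and~$\mathcal U\subseteq J^+(E_{\pi(j)})$ for both.
No future-directed causal curve leaves~$\mathcal U$.
So, the two causal futures also agree outside~$\mathcal U$.
\end{proof}

Our main result follows.
\begin{theorem}[Correlations of general relativity]
\label{thm:main}
For any number of parties and any finite input and output sets, the following are equivalent.
\begin{enumerate}
\item[(i)] The correlations~$p(\underline a|\ux)$ are causal.
\item[(ii)] They arise from a ray experiment with the spacetimes of Theorem~\ref{thm:switch}.
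\item[(iii)] They arise from some ray experiment.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Lemma~\ref{lemma:limits}.
For the remaining implication, it suffices to realize one causal strategy.
On input~$\ux$, we use the metric~$g_\pi$ with~$\pi=\pi_{\ux}$.
Each party forwards all inputs known to her along the line~$\bm y=\bm0$.
With these, she computes her output and the name of the next party, and she sends that name to the rocket.
By Theorem~\ref{thm:switch}(c) and~(d), all messages arrive in time.

It remains to check locality.
If~$\ux$ and~$\ux'$ differ only at the party~$\pi_{\ux}(j)$, then~$\pi_{\ux}$ and~$\pi_{\ux'}$ agree at the positions~$0,\dots,j$.
The outputs at the positions before~$j$ agree as well, and all later events lie in the future of~$E_{\pi_{\ux}(j)}$.
By Theorem~\ref{thm:switch}(d), the identity map of~$\mathbb R^4$ provides the required identification.
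\end{proof}

\subsection{A star suffices for the games}
If the first party alone determines the order, then the rocket need not move.
It is then a star of variable luminosity.
\begin{theorem}[Spherical switch]
\label{thm:star}
Every causal strategy in which~$\pi_{\ux}$ depends only on the input of the first party is realized by a ray experiment with spherically symmetric rocket metrics.
\end{theorem}
\begin{proof}
Take a template with~$X=-1$ everywhere, and with~$M$ constant before~$-17$ and after~$-11$.
Extend it as a constant to~$t\geq0$.
Scale it by a small~$L$, and apply Lemma~\ref{lemma:steering} to all parties but the first.
The small numbers~$\delta_k>0$ can be chosen in any desired order.
The events~$(-\delta_k,\bm0)$ are then timelike ordered by decreasing~$\delta_k$.

The first party gets a mirror pair of rays that is launched at~$t=-20L$ and first crosses at~$(-19L,\bm0)$.
Such a pair is found by shooting backward in the static and nearly flat initial metric.
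A message of speed~$1/3$ from there reaches the star at~$t=-16L$, before the modulation begins.
Locality follows as in Theorems~\ref{thm:switch} and~\ref{thm:main}.
\end{proof}

A {\em game\/} is a distribution of inputs together with a winning condition.
Let~$P_{\mathrm{stat}}$ be its best winning chance with partial-order correlations, and~$P_{\mathrm{grav}}$ its best winning chance with ray experiments.
In the {\em digraph game\/}~\cite{tb} with arc set~$\mathcal A$, a uniformly random arc is announced to all parties.
The party at its tail also gets a random bit, which the party at its head must output.
Causal bounds for games of this type are studied in Refs.~\cite{bbt,btw}.
By the above theorems, such bounds become exact values for gravity.

\begin{theorem}[Optimal violations]
\label{thm:games}
For a digraph game whose smallest in-degree among all~$n$ parties is~$d$,
\begin{equation}
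P_{\mathrm{grav}}=1-\frac{d}{2|\mathcal A|}\,.
\label{eq:value}
\end{equation}
For every~$n$-party game,~$P_{\mathrm{grav}}\leq(n-1)!\,P_{\mathrm{stat}}$.
For every integer~$v\geq2$, there is an~$n$-party game with
\begin{equation}
P_{\mathrm{grav}}=1\,,\qquad P_{\mathrm{stat}}\leq\frac1{(n-1)!}+\frac1v\,.
\label{eq:gap}
\end{equation}
The values of~$P_{\mathrm{grav}}$ in Eqs.~\eqref{eq:value} and~\eqref{eq:gap} are attained in spherical symmetry.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:limits}, the upper bounds need only be checked for causal strategies.
In a digraph game, the first party is the head of the arc with probability at least~$d/|\mathcal A|$, and then she fails with probability~$1/2$.
Conversely, let a party of in-degree~$d$ act first.
Unless she is the head, she can order the tail before the head.
Theorem~\ref{thm:star} realizes this strategy.

Next, fix a causal strategy.
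At most~$(n-1)!$ orders~$\sigma$ occur in it.
For each of them, define a static strategy: The parties act in the order~$\sigma$, and follow the decision tree as long as it agrees with~$\sigma$.
Its outputs are the original ones whenever~$\pi_{\ux}=\sigma$.
So,~$\Pr[\text{win and }\pi_{\ux}=\sigma]\leq P_{\mathrm{stat}}$, and we sum over~$\sigma$.

For Eq.~\eqref{eq:gap}, the referee announces a uniformly random permutation~$\pi$ with~$\pi(0)=0$, and gives each party an independent uniform symbol from~$[v]$.
The game is won if every party~$\pi(i+1)$ outputs the symbol of~$\pi(i)$.
Theorem~\ref{thm:star} wins with certainty.
For a static order~$\sigma\neq\pi$, some party~$\pi(i+1)$ acts before~$\pi(i)$, and she is correct with probability~$1/v$.
The case~$\sigma=\pi$ has probability at most~$1/(n-1)!$.
\end{proof}

If one party lies outside the digraph, as for the winning processes of Ref.~\cite{tb}, then~$d=0$.
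So, general relativity wins the cycle, fence, and M\"obius games with certainty.
The~$k$-M\"obius game, for odd~$k\geq3$, has~$2k$ vertices,~$3k$ arcs, and the static bound~$1-(k+1)/(12k)$~\cite{tb}.
Without an additional party we have~$d=1$, and the value~$1-1/(6k)$ still violates that bound.

\section{Discussion: Assumptions and events}
\subsection{What is assumed}
The rays, the messages, and the laboratories are test systems.
The rocket is described by its stress-energy tensor, which is conserved and obeys the dominant energy condition.
We do not derive this tensor from a microscopic model.
As usual for photon rockets, the emission is a free function, which we treat as a control.
This is where the inputs enter an otherwise deterministic theory.

To read a violation as evidence for a dynamical metric, one must trust that the rays propagate freely, and that inputs and outputs are confined to the crossings.
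A party who may place a mirror in a beam can move an event in flat spacetime as well.
In our strategies, the rays are influenced through the metric only.
The construction is an existence proof: It uses exact mirror symmetry and rapidly shrinking scales, and we make no claim of experimental feasibility.

\subsection{Rays versus causal diamonds}
The two specific setups of Ref.~\cite{tb} confine the events to regions bounded by entire light cones.
We use single rays instead, because such regions are harder to reorder.
\begin{lemma}[Screening]
Let~$g$ and~$g'$ be time-oriented metrics on one manifold.
Suppose that~$J^+(R)$ is the same closed set for both, and that they agree outside it.
Let~$P\notin J^+(R)$.
If
\begin{equation}
J^+(R)\cap J^+(P)\subseteq J^+(Q)
\label{eq:screening}
\end{equation}
holds for~$g$, then it holds for~$g'$.
\end{lemma}
\begin{proof}
Take a~$g'$-causal curve from~$P$ to a point~$q\in J^+(R)$, and let~$e$ be its first point in~$J^+(R)$.
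Up to~$e$, the curve is~$g$-causal.
So, there is a~$g$-causal curve from~$Q$ to~$e$.
The latter avoids the interior of~$J^+(R)$, since otherwise~$e$ would be an interior point too.
By continuity, the metrics agree along it.
Hence, it is~$g'$-causal, and we can continue it from~$e$ to~$q$.
\end{proof}
In the general setup of Ref.~\cite{tb}, all inputs originate from a point~$R$, and party~$k$ is confined to a subset of~$(J^+(R)\cap J^+(P_k))\setminus J^+(Q_k)$.
The points~$R,P_0,Q_0,P_1,Q_1,\dots$ lie in this order on a spatial line.
In Minkowski space, balls are convex, and so Eq.~\eqref{eq:screening} holds for~$P=P_k$ and~$Q=Q_j$ whenever~$j<k$.
This relation prevents party~$k$ from signaling to party~$j$.
By the lemma, if it holds for one input, then no displacement of matter within~$J^+(R)$ can undo it.
The same argument applies to the two colors of the second setup.
A violation with these regions thus requires a geometry in which Eq.~\eqref{eq:screening} fails regardless of the inputs.

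\section{Conclusions and open questions}
For events defined by crossing light rays, a fixed spacetime yields only partial-order correlations, while classical general relativity yields exactly the causal ones.
This answers the question of Tselentis and Baumeler whether gravity can win their games.
It also shows that the causal correlations, which were defined by abstracting from general relativity, contain nothing that the theory forbids.
The same authors asked to what extent their games detect gravitational waves.
Theorem~\ref{thm:games} gives a partial answer:
The optimal violations occur in spherical symmetry, so a violation alone does not indicate such waves.

Several questions remain.
Can the switch be built from gravitational waves alone, or from ordinary matter with a specified equation of motion?
Our proof shrinks the scale at each of the~$n$ steps without quantitative control.
How much mass and time does an adaptive switch need if the events must be resolved with a given precision?
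Finally, Theorem~\ref{thm:switch} provides~$n!$ geometries that branch from a common past.
It would be interesting to know whether a variant that radiates no record of the chosen branch allows for their coherent superposition.

\end{document}
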